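\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\ax}[1]{\textsf{#1}}

\title{On abstract normalisation without gripping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of redexes is \emph{necessary} when no reduction to normal form avoids all of its members. Bonelli, Kesner, Lombardi and R\'ios proved that, in abstract rewriting systems subject to thirteen axioms, the repeated contraction of sets that are both necessary and \emph{never-gripping} is normalising. We give a short proof of their theorem. It projects an infinite reduction along a finite reduction to normal form, and needs neither a measure on multireductions nor the gripping relation. The never-gripping hypothesis can therefore be dropped, which answers a question of those authors, and so can the three gripping axioms. The proof also allows arbitrary finite reductions between the contractions of necessary sets.
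\end{abstract}

\section{Introduction}

A term that has a normal form may still be reduced forever. In the $\lambda$-calculus, with $K=\lambda x.\lambda y.x$, $I=\lambda x.x$, $D=\lambda x.x\,x$ and $\Omega=D\,D$, we have both
\[
K\,I\,\Omega\to K\,I\,\Omega\to\cdots
\qquad\text{and}\qquad
K\,I\,\Omega\to(\lambda y.I)\,\Omega\to I .
\]
The first reduction is \emph{idle}: there is a way to the normal form, here the second reduction, that stays outside everything it ever contracts. We show that, in a wide class of rewriting systems, every infinite reduction from an object with a normal form is idle from some point on. A strategy that keeps doing unavoidable work must therefore stop.

\textbf{Needed Redexes and Necessary Sets.}
For orthogonal term rewriting systems, Huet and L\'evy~\cite{HL} expressed unavoidable work through \emph{needed} redexes, those of which every reduction to normal form contracts a residual. With the rules $\mathtt{or}(x,\mathtt{tt})\to\mathtt{tt}$ and $\mathtt{or}(\mathtt{tt},x)\to\mathtt{tt}$, however, neither redex of $\mathtt{or}(I\,\mathtt{tt},I\,\mathtt{tt})$ is needed, although one of the two has to be contracted. Sekar and Ramakrishnan~\cite{SR} called such sets \emph{necessary}, and proved in a first-order setting that contracting them normalises.

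Bonelli, Kesner, Lombardi and R\'ios carried this result to the Pure Pattern Calculus~\cite{BKLR12}, and then to the abstract rewriting systems (ARS) of Melli\`es~\cite{Mel}. Their main theorem~\cite[Thm.~6.11]{BKLR} assumes five \emph{fundamental}, five \emph{embedding} and three \emph{gripping} axioms. It concludes that repeatedly contracting sets that are necessary and \emph{never-gripping} is normalising. Whether necessity alone suffices is left open in~\cite[Sec.~8]{BKLR}. We are not aware of any other proof of the theorem, or of an earlier answer to this question.

\textbf{Earlier Proofs of Normalisation.}
Three lines of work bear on ours.
\begin{enumerate}
\item One may project a reduction to normal form along the strategy and show that a measure decreases. This is done in~\cite{SR,vO,BKLR}. The measure in~\cite{BKLR} is a lexicographically ordered tuple of \emph{depths}, the depth of a set of redexes being the length of its longest development. Projection can increase depth. In an example credited there to van Oostrom, the root redex and $I\,y$ form a set of depth $2$ in $(\lambda x.D\,x)(I\,y)$, and of depth $3$ once $D\,x$ is contracted. Gripping is brought in to exclude this behaviour.

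\item One may instead project an infinite reduction along a reduction to normal form. This is the classical route to the normalisation of outermost-fair reduction~\cite{OD,BK,vR}, where fairness is shown to survive projection. Necessity does not survive projection, and strategies that contract necessary sets need not be outermost-fair~\cite[Sec.~7]{BKLR}.

\item Factorisation proofs~\cite{Tak,AFG} split a parallel step into some essential steps and an inessential remainder, and postpone the remainder.
\end{enumerate}

\textbf{Towards a Proof without a Measure.}
We follow the second line, with idleness as the property to be tracked. Suppose that an infinite reduction $\Sigma$ becomes idle when projected over a finite set $A$ of redexes. A member of $A$ that never lies inside a redex being contracted by $\Sigma$ is never duplicated, so it can be dealt with as a single step. We split off such members one at a time, much as in the third line. Each member of the remainder lies at some stage inside a redex being contracted by $\Sigma$, and we show that it can be discarded at that stage. It follows that $\Sigma$ itself is eventually idle.

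The lengths of developments are never compared, which is why gripping is not required. The local reasoning with the embedding axioms is taken from~\cite{BKLR}, and the idea of discarding work done inside unused redexes goes back to~\cite{SR}. We point out each borrowed ingredient where it occurs, and prove it.

\textbf{Contributions.}
\begin{itemize}
\item A self-contained proof of the main theorem of~\cite{BKLR}. It dispenses with depths, with the lexicographic measure and the lemmas on its preservation, and with gripping.
\item A stronger statement, given by the same proof: under the fundamental and embedding axioms alone, a reduction from a normalising object contracts only finitely many necessary sets.
\item Normalisation of the parallel-outermost strategy in every such ARS, a case that the proof in~\cite{BKLR} does not reach.
\end{itemize}

\textbf{Structure of the Paper.}
Sec.~\ref{sec:ars} and Sec.~\ref{sec:axioms} recall the framework and its axioms. Sec.~\ref{sec:multi} introduces projections and idleness. The normalisation theorem is proved in Sec.~\ref{sec:main} and applied in Sec.~\ref{sec:app}.

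\section{Abstract Rewriting Systems}\label{sec:ars}

\subsection{Basic components}

An \textbf{ARS} has \textbf{objects} and \textbf{steps}, each step $a$ leading from an object $\src(a)$ to an object $\tgt(a)$. Steps with a common source are \textbf{coinitial}. There are two further components.
\begin{itemize}
\item For coinitial $a$ and $b$, a set $b/a$ of steps with source $\tgt(a)$, the \textbf{residuals} of $b$ after $a$. A step from $\tgt(a)$ that lies in no $b/a$ is \textbf{created} by $a$.
\item A well-founded strict partial order $<$ that relates only coinitial steps. We read $a<b$ as ``$a$ \textbf{embeds} $b$''. In a term, $a$ would be the outer redex.
\end{itemize}
The ARS of~\cite{BKLR} also carry a gripping relation, which we ignore.

\subsection{Reduction sequences, multisteps and developments}

A \textbf{reduction sequence} is a finite or infinite sequence $a_1;a_2;\cdots$ of consecutive steps. A \textbf{normal form} is an object from which no step starts. An object is \textbf{normalising} if a finite reduction sequence leads from it to a normal form.

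A \textbf{multistep} $A$ is a set of steps with a common source. The source is part of the data, even if $A=\emptyset$. We identify $a$ with $\{a\}$. Steps and multisteps are assumed coinitial whenever the notation requires it. Residuals extend to multisteps and finite sequences by $B/a=\bigcup_{b\in B}b/a$ and $B/(a;\delta)=(B/a)/\delta$, the empty sequence acting as the identity. For finite coinitial sequences, $\delta\equiv\gamma$ means that they have the same target and that $b/\delta=b/\gamma$ for all $b$.

A sequence $a_1;a_2;\cdots$ is a \textbf{development} of $A$ if $a_i\in A/(a_1;\cdots;a_{i-1})$ for each $i$. A finite development $\delta$ with $A/\delta=\emptyset$ is \textbf{complete}, written $\delta\Vdash A$.

\section{Axioms for ARS}\label{sec:axioms}

The ten axioms below form the first two groups in~\cite{BKLR}, and are assumed throughout. \ax{Pivot} was introduced there; the others come from~\cite{Mel}.

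\subsection{Fundamental axioms}

\begin{center}
\begin{tabular}{lp{7cm}}
\ax{Self Reduction} & $a/a=\emptyset$.\\
\ax{Finite Residuals} & $b/a$ is finite.\\
\ax{Ancestor Uniqueness} & If $b_1/a$ and $b_2/a$ meet, then $b_1=b_2$.\\
\ax{Finite Developments} & No multistep has an infinite development.\\
\ax{Semantic Orthogonality} & For coinitial $a,b$ there are $\delta\Vdash b/a$ and $\gamma\Vdash a/b$ with $a;\delta\equiv b;\gamma$.
\end{tabular}
\end{center}

By \ax{Finite Developments}, the passage from $A$ to $A/a$ with $a\in A$ cannot be repeated forever. Hence complete developments exist, and in proving a property of $A$ we may assume it for each such $A/a$. We call this \textbf{induction on $A$}. The next fact is standard~\cite{Mel}.

\begin{proposition}\label{prop:dev}
If $\delta\Vdash A$ and $\gamma\Vdash A$, then $\delta\equiv\gamma$.
\end{proposition}

\begin{proof}
Use induction on $A$, the case $A=\emptyset$ being trivial. Write $\delta=a;\delta'$ and $\gamma=b;\gamma'$. Take $\delta_0\Vdash b/a$ and $\gamma_0\Vdash a/b$ with $a;\delta_0\equiv b;\gamma_0$, and take $\xi\Vdash A/(a;\delta_0)$. Then $\delta_0;\xi\Vdash A/a$ and $\gamma_0;\xi\Vdash A/b$. The induction hypothesis gives $\delta\equiv a;\delta_0;\xi\equiv b;\gamma_0;\xi\equiv\gamma$.
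\end{proof}

We may thus define $\tgt(A)$ and $X/A$ through any complete development of $A$. Then $a/A=\emptyset$ for $a\in A$. Finite sets have finite sets of residuals, and disjoint sets have disjoint sets of residuals. Completely developing $A$ and then $B/A$ completely develops $A\cup B$, so
\begin{equation}\label{eq:cube}
\tgt(B/A)=\tgt(A\cup B),\qquad (X/A)/(B/A)=X/(A\cup B).
\end{equation}
Both right-hand sides are symmetric in $A$ and $B$.

\subsection{Embedding axioms}

\begin{center}
\begin{tabular}{lp{7.5cm}}
\ax{Linearity} & If $a\not\le b$, then $b/a$ is a singleton.\\
\ax{Context-Freeness} & If $b'\in b/a$, $c'\in c/a$ and $a\not<c$, then $b<c\Leftrightarrow b'<c'$.\\
\ax{Enclave--Creation} & If $b<a$, $b'\in b/a$ and $a$ creates $c'$, then $b'<c'$.\\
\ax{Enclave--Embedding} & If $b<a<c$, $b'\in b/a$ and $c'\in c/a$, then $b'<c'$.\\
\ax{Pivot} & If $a<c$, $b<c$, $b\not\le a$ and $c'\in c/a$, then $b'<c'$ for some $b'\in b/a$.
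\end{tabular}
\end{center}

\section{Multireductions over an ARS}\label{sec:multi}

\subsection{Multireductions and their projections}

A \textbf{multireduction} is a finite or infinite sequence of consecutive, possibly empty, multisteps. A finite multireduction $A_1;\cdots;A_m$ \textbf{uses} $B$ if some $A_k$ meets $B/(A_1;\cdots;A_{k-1})$. A multistep is \textbf{necessary} if every finite multireduction from its source to a normal form uses it.

From now on, $\Sigma=B_0;B_1;\cdots$ is an infinite multireduction, and $\Sigma^i=B_i;B_{i+1};\cdots$ is its $i$-th \textbf{tail}. For $A$ coinitial with $\Sigma$, the residuals of $A$ at \textbf{stage} $i$ are given by $A^0=A$ and $A^{i+1}=A^i/B_i$. The \textbf{projection} of $\Sigma$ over $A$ is
\[
\Sigma/A\;=\;B_0/A^0;\ B_1/A^1;\ \cdots .
\]
By~\eqref{eq:cube}, it is a multireduction from $\tgt(A)$. We have
\begin{equation}\label{eq:proj}
\Sigma/\emptyset=\Sigma,\qquad
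(\Sigma/A)^i=\Sigma^i/A^i,\qquad
(\Sigma/A)/(C/A)=\Sigma/(A\cup C).
\end{equation}
The first two equations hold by definition. For the third, \eqref{eq:cube} gives $(C^i/A^i)/(B_i/A^i)=C^{i+1}/A^{i+1}$, so the residuals of $C/A$ at stage $i$ of $\Sigma/A$ are $C^i/A^i$. The $i$-th multistep on the left is therefore $(B_i/A^i)/(C^i/A^i)=B_i/(A^i\cup C^i)$, as on the right.

\subsection{Key concepts}

\textbf{Free and covered steps.}
\begin{itemize}
\item A step $a$ is \textbf{free from $B$} if no $b\in B$ has $b\le a$. It is \textbf{free from $\Sigma$} if, for all $i$, every step of $a^i$ is free from $B_i$.
\item $B$ \textbf{covers} $a$ if some $b\in B$ has $b<a$, and it covers a multistep if it covers each member. $\Sigma$ \textbf{covers $a$ at stage $i$} if $B_i$ covers some step of $a^i$.
\end{itemize}
Thus $a$ is free from $B$ exactly when $B$ neither contains nor covers $a$. Note that $B$ may cover some of its own members. The next two lemmas say how these relations pass to residuals. The first extends~\cite[Lem.~5.3]{BKLR}. The second is essentially~\cite[Lem.~6.4]{BKLR}, with the same case analysis.

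\begin{lemma}[Free steps]\label{lem:free}
Let $a$ be free from $C$.
\begin{enumerate}
\item[(i)] $a/C$ is a singleton $\{a'\}$, and $a$ is free from a multistep $B$ iff $a'$ is free from $B/C$.
\item[(ii)] If $a'$ is free from $\Sigma/C$, then $a$ is free from $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $C=\{c\}$, so that \ax{Linearity} provides $a'$. If $b\le a$, then $c\not\le b$, so $b$ has a unique residual $b'$. Here $b'=a'$ if $b=a$, and otherwise $b'<a'$ by \ax{Context-Freeness}. Conversely, if $b'\in b/c$ and $b'\le a'$, then $b\le a$ by \ax{Ancestor Uniqueness} or \ax{Context-Freeness}. The general case follows by induction on $C$: for $c\in C$, the case just proved, with $B=C$, shows that the residual of $a$ after $c$ is free from $C/c$.

(ii) As $a'$ is free from $B_0/C$, part (i) shows that $a$ is free from $B_0$. By (i) with $B_0$ and $C$ exchanged, $a^1$ is a single step, free from $C^1$. By~\eqref{eq:cube}, its residual after $C^1$ is $a'/(B_0/C)$, which is free from $(\Sigma/C)^1=\Sigma^1/C^1$. So the hypotheses hold again for $a^1$, $C^1$ and $\Sigma^1$. By induction, $a^i$ is free from $B_i$ for all $i$.
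\end{proof}

In particular, if $a$ is free from $\Sigma$, then each $a^i$ is a single step, free from $\Sigma^i$.

\begin{lemma}[Covered steps]\label{lem:cover}
If $B$ covers $C$ and $A\cap B=\emptyset$, then $B/A$ covers $C/A$.
\end{lemma}

\begin{proof}
Residuals of $A$ and $B$ stay disjoint, so by induction on $A$ it is enough to treat $A=\{a\}$. Let $c\in C$ and $c'\in c/a$, and take $b\in B$ with $b<c$. Note that $b\ne a$. If $a<c$ and $b\not<a$, apply \ax{Pivot}. Otherwise $a\not<c$ or $b<a<c$. In both cases $a\not\le b$, so $b$ has a residual $b'$ by \ax{Linearity}. Then $b'<c'$, by \ax{Context-Freeness} in the first case and by \ax{Enclave--Embedding} in the second.
\end{proof}

\textbf{Idle multireductions.}
We define by induction on $n$:
\begin{itemize}
\item $\Sigma$ is \textbf{$0$-idle} if its source is a normal form;
\item $\Sigma$ is \textbf{$(n+1)$-idle} if $\Sigma/a$ is $n$-idle for some step $a$ free from $\Sigma$.
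\end{itemize}
We call $\Sigma$ \textbf{idle} if it is $n$-idle for some $n$. For instance, the infinite reduction of $K\,I\,\Omega$ in the introduction is $2$-idle.

\begin{lemma}[Idle multireductions]\label{lem:idle}
If $\Sigma$ is idle, then all its tails are idle and none of its multisteps is necessary.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $n$-idle. We show by induction on $n$ that each $\Sigma^i$ is $n$-idle, and that some reduction to normal form does not use $B_0$. If $n=0$, all $B_i$ are empty and both claims are clear. Otherwise take $a$ free from $\Sigma$ with $\Sigma/a$ being $(n-1)$-idle. Then $a^i$ is free from $\Sigma^i$, and $\Sigma^i/a^i=(\Sigma/a)^i$ is $(n-1)$-idle, so $\Sigma^i$ is $n$-idle. Also, some reduction $\delta$ from $\tgt(a)$ to normal form does not use $B_0/a$. Since $a\notin B_0$, the reduction $a;\delta$ does not use $B_0$.

Applying the second claim to $\Sigma^i$ shows that $B_i$ is not necessary.
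\end{proof}

\section{Necessary normalisation for ARS}\label{sec:main}

Projecting $\Sigma$ along a reduction to normal form yields a $0$-idle multireduction. Our task is to travel back, by showing that $\Sigma$ has an idle tail whenever a projection of $\Sigma$ has one. We do this for projections over three kinds of multistep in turn: those covered by $B_0$, those covered within finitely many stages, and arbitrary finite ones.

\subsection{Irrelevance of covered steps}

The first lemma does the job of the postponement and irrelevance lemmas of~\cite[Sec.~6.2]{BKLR}, and uses the two enclave axioms as they do.

\begin{lemma}[Discarding covered steps]\label{lem:now}
If $B_0$ covers $C$ and $\Sigma/C$ is $n$-idle, then $\Sigma$ is $n$-idle.
\end{lemma}

\begin{proof}
We argue for all $\Sigma$, by induction on $n$ and, for fixed $n$, on $C$. The case $C=\emptyset$ is trivial. Otherwise choose $c\in C$ and $b\in B_0$ with $b<c$. By transitivity, $B_0\setminus\{c\}$ still covers $C$, so $B_0/c$ covers $C/c$ by Lem.~\ref{lem:cover}. Since $(\Sigma/c)/(C/c)=\Sigma/C$, the inner induction hypothesis shows that $\Sigma/c$ is $n$-idle.

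By \ax{Linearity}, $b$ has a residual $b'\in B_0/c$. So $\tgt(c)$ is not a normal form, and $n>0$. Take $a'$ free from $\Sigma/c$ such that $(\Sigma/c)/a'$ is $(n-1)$-idle. In particular $b'\not<a'$. By \ax{Enclave--Creation}, $a'$ is not created by $c$, so $a'\in a/c$ for some $a$. We have $c\ne a$ by \ax{Self Reduction}, and $c\not<a$ by \ax{Enclave--Embedding}. Thus $a$ is free from $\{c\}$, and Lem.~\ref{lem:free} shows that $a/c=\{a'\}$ and that $a$ is free from $\Sigma$.

As $a\notin B_0$, Lem.~\ref{lem:cover} shows that $B_0/a$ covers $c/a$. By~\eqref{eq:proj},
\[
(\Sigma/a)/(c/a)\;=\;\Sigma/\{a,c\}\;=\;(\Sigma/c)/a',
\]
which is $(n-1)$-idle. By the outer induction hypothesis, $\Sigma/a$ is $(n-1)$-idle. Hence $\Sigma$ is $n$-idle.
\end{proof}

\begin{lemma}[Discarding eventually covered steps]\label{lem:later}
If $\Sigma/A$ is idle and $\Sigma$ covers each step of $A$ at some stage less than $N$, then $\Sigma^N$ is idle.
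\end{lemma}

\begin{proof}
Use induction on $N$. If $N=0$, then $A=\emptyset$ and $\Sigma=\Sigma/A$. For $N>0$, let $E$ consist of the steps of $A$ covered by $B_0$, and let $F=A\setminus E$. Each step of $F$ is covered at a later stage, so it has a residual after $B_0$ and cannot belong to $B_0$. Thus the steps of $F$ are free from $B_0$.

By Lem.~\ref{lem:cover}, $B_0/F$ covers $E/F$. Since $(\Sigma/F)/(E/F)=\Sigma/A$, Lem.~\ref{lem:now} shows that $\Sigma/F$ is idle. By Lem.~\ref{lem:idle}, so is its tail $\Sigma^1/F^1$. Each step of $F^1$ is the unique residual of a step of $F$, by Lem.~\ref{lem:free}, and so is covered by $\Sigma^1$ at some stage less than $N-1$. The induction hypothesis, applied to $\Sigma^1$ and $F^1$, shows that $\Sigma^N$ is idle.
\end{proof}

\subsection{Normalisation proof}

\begin{proposition}[Projection reflects idle tails]\label{prop:reflect}
If $A$ is finite and $\Sigma/A$ has an idle tail, then $\Sigma$ has an idle tail.
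\end{proposition}

\begin{proof}
We have $(\Sigma/A)^i=\Sigma^i/A^i$ with $A^i$ finite, so it is enough to treat the case where $\Sigma/A$ itself is idle. We prove this case for all $\Sigma$, by induction on $A$.

If $\Sigma$ covers every step of $A$ at some stage, Lem.~\ref{lem:later} applies, because $A$ is finite. Otherwise choose $a\in A$ that $\Sigma$ covers at no stage. The multistep $A/a$ is finite and $(\Sigma/a)/(A/a)=\Sigma/A$ is idle, so $\Sigma/a$ has an idle tail by the induction hypothesis. By Lem.~\ref{lem:idle}, $\Sigma^i/a^i$ is then idle for all large $i$. There are two cases.
\begin{enumerate}
\item \textbf{No $a^j$ meets $B_j$.} Then $a$ is free from $\Sigma$, so $a^i$ is a single step free from $\Sigma^i$. For large $i$, $\Sigma^i$ is idle by definition.
\item \textbf{Some $a^j$ meets $B_j$.} Take the least such $j$. At each stage $k<j$, the steps of $a^k$ are free from $B_k$, so $a^j$ is a single step by Lem.~\ref{lem:free}. It belongs to $B_j$, so $a^i=\emptyset$ for $i>j$. For large $i$, $\Sigma^i=\Sigma^i/a^i$ is idle.\qedhere
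\end{enumerate}
\end{proof}

\begin{theorem}[Abstract normalisation]\label{thm:main}
In an ARS that satisfies the fundamental and embedding axioms, a multireduction from a normalising object contains only finitely many necessary multisteps. In particular, repeatedly contracting necessary multisteps is normalising.
\end{theorem}

\begin{proof}
Let $\delta$ be a finite reduction sequence from $t$ to a normal form. We show by induction on its length that every infinite multireduction $\Sigma$ from $t$ has an idle tail. If $\delta$ is empty, $\Sigma$ is $0$-idle. If $\delta=a;\delta'$, then $\Sigma/a$ has an idle tail by the induction hypothesis, and so has $\Sigma$ by Prop.~\ref{prop:reflect}.

By Lem.~\ref{lem:idle}, an idle tail contains no necessary multistep, which proves the first assertion. A process that starts at $t$ and contracts a necessary multistep whenever the current object is not a normal form must therefore stop, and it stops at a normal form.
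\end{proof}

Restricting the theorem to ARS that also satisfy the gripping axioms, and to multisteps that are also never-gripping, gives~\cite[Thm.~6.11]{BKLR}. The normal form reached is the only one of $t$, because~\eqref{eq:cube} gives multistep reduction the diamond property.

\section{Applications}\label{sec:app}

\subsection{Parallel-outermost reduction}

A step is \textbf{outermost} if no step embeds it. The \textbf{parallel-outermost} strategy contracts the set $O(t)$ of all outermost steps of $t$. This set need not be never-gripping~\cite[Sec.~8]{BKLR}, but only its necessity matters now.

\begin{proposition}
If $t$ is not a normal form, then $O(t)$ is necessary. Hence the parallel-outermost strategy is normalising.
\end{proposition}

\begin{proof}
Call $B$ \emph{spanning} if it is nonempty and covers every coinitial step outside $B$. Since $<$ is well-founded, $O(t)$ is spanning.

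If $B$ is spanning and $a\notin B$, then $B/a$ is spanning. Indeed, some $b\in B$ embeds $a$. It has a residual by \ax{Linearity}, and this residual embeds all created steps by \ax{Enclave--Creation}. Any other step outside $B/a$ is a residual of a step outside $B$, so $B/a$ covers it by Lem.~\ref{lem:cover}.

Now take a finite multireduction from $t$ that does not use $O(t)$, and replace its multisteps by complete developments. Residuals of disjoint sets are disjoint, so the resulting sequence contracts no residual of $O(t)$. Its target therefore has a spanning multistep, and is not a normal form. So $O(t)$ is necessary, and Thm.~\ref{thm:main} applies.
\end{proof}

\subsection{The Pure Pattern Calculus}

In~\cite[Sec.~7.1]{BKLR}, the Pure Pattern Calculus is shown to satisfy the axioms of Sec.~\ref{sec:axioms}, and a strategy $\mathcal S$ is defined for which $\mathcal S(t)$ is necessary whenever $t$ is not a normal form. By Thm.~\ref{thm:main}, these two facts already make $\mathcal S$ normalising, so the further proof that $\mathcal S(t)$ is never-gripping can be omitted. Supersets of necessary multisteps are necessary, so any strategy that selects at least the steps of $\mathcal S(t)$ is normalising too.

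\section{Conclusions}

Normalisation of necessary multisteps follows from one property of infinite multireductions: if the source is normalising, they are eventually idle. This property travels backwards along projections, and proving so takes only the fundamental and embedding axioms. Gripping remains a means of establishing \ax{Finite Developments} for a given calculus, as in~\cite{Mel,BKLR}. Once that axiom is available, gripping has no further part in normalisation.

\end{document}
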